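\documentclass[a4paper,leqno]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defin}[teo]{Definition}
{\theorembodyfont{\rmfamily}
\newtheorem{oss}[teo]{Remark}
}
\numberwithin{equation}{section}

\newcommand{\cvd}{\hfill$\square$}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\tb}{\overline t}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Stable Determination of a Moving Inclusion in a Heat Conductor:
an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Di Cristo and Vessella proved that a time dependent inclusion in a heat
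conductor is determined by the Dirichlet--to--Neumann map with
logarithmic stability. We give a short proof of their theorem, under
the same assumptions. It is based on the energy identity and on
Hadamard's three circles theorem, and the only kernel it uses is that
of the free heat equation.

\noindent\textbf{AMS 2020 Mathematics Subject Classification}
Primary 35R30. Secondary 35K10, 35B60.

\noindent\textbf{Keywords} inverse problems, stability, moving
inclusions, analytic continuation.
\end{abstract}

\section{Introduction}

This paper concerns the stable recovery of a moving inclusion from
thermal measurements made on the boundary of a body.

The problem can be described as follows. A body occupies a bounded
domain $\Omega\subset\R^n$, $n\geq2$. At time $t$ its conductivity is a
constant $k>0$, $k\neq1$, in an unknown region $D(t)$, and is $1$
elsewhere. Put $Q=\bigcup_tD(t)\times\{t\}$. A boundary temperature $g$
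produces the temperature $u$ which solves
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
\partial_tu-\dive((1+(k-1)\chi_Q)\nabla u)=0&\text{in }\Omega\times(0,T),\\[1mm]
u(\cdot,0)=0&\text{in }\Omega,\\[1mm]
u=g&\text{on }\partial\Omega\times(0,T).
\end{array}\right.
\end{equation}
One measures the flux $\partial u/\partial\nu$ for every $g$ and wants
to find $D(t)$.

Uniqueness was established by Elayyan and Isakov \cite{El-Is} by the
method of singular solutions \cite{Is}. Di Cristo and Vessella
\cite{DC-Ve} proved a logarithmic stability estimate, following the
scheme used by Alessandrini and Di Cristo \cite{Al-DC} in the elliptic
case; see \cite{DC-Ve2} for variable coefficients and \cite{DC} for a
survey. Their proof requires Gaussian bounds for the fundamental
solution of \eqref{pb} and for its gradient, its asymptotics at a
moving interface, and the Fourier representation of the two-phase
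kernel found in \cite{IKN}. Smallness is propagated by the two-sphere
one-cylinder inequality \cite{Es-Fe-Ve}, which comes from a Carleman
estimate. This is done twice: a log-log estimate first shows that the
two boundaries are graphs over each other, and only then is the single
logarithm obtained. A further geometric lemma, ensuring that the
relevant boundary point can be reached by balls of controlled size, was
later supplied in \cite[Lemma 4.2]{ADMR}, using ideas of \cite{Al-Si}.

Here we prove the theorem of \cite{DC-Ve} (Theorem \ref{main} below)
without any of these tools. The proof rests on three observations.

The first concerns the lower bound near the inclusion. The data pair a
solution of the heat equation with a solution of the backward equation,
and such a pairing has in general no sign. We take as source a dipole,
placed at distance about $h$ from the inclusion and kept on for a time
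$\ell$ with $h^2\ll\ell\ll h$. In this time the inclusion hardly moves,
while the forward and the backward fields both come close to the
\emph{same} static dipole field. The energy identity then gives the
lower bound.

The second is that the pairing is a bounded bilinear form evaluated at
explicit Gaussian integrals. It is therefore a holomorphic function of
the position of the dipole, and the three circles theorem propagates
its smallness.

The third is geometric. We come in from infinity along a curve which
keeps well away from one inclusion, stop when the other inclusion
becomes comparatively close, and go straight to the nearest point of
the latter. The resulting curve is covered by $O(|\log h|)$ balls which
avoid both inclusions, and this yields the single logarithm at once.

Several ingredients have precedents. Our function $\U$ is a parabolic
version of the difference of two indicator functions of Ikehata's probe
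method, see \cite[Proposition 2.4]{Ik2}. Inequalities \eqref{forms} are
the parabolic form of the energy inequalities of Kang, Seo and Sheen
\cite{Ka-Se-Sh} and Ikehata \cite{Ik}. Coercivity of this kind and
dipole sources are also basic in the factorization method \cite{Br},
\cite{Fr-Ge-Sc}. The work closest to our lower bound is that of Poisson
\cite{Po}. He reconstructs nonsmooth moving inclusions in $\R^3$ from
energy inequalities, by making forward and backward solutions resemble
a common elliptic kernel. He uses the kernel of $-\Delta+\tau^2$ with a
moving pole and Runge approximation, and suggests that his approach
could extend earlier results, but does not prove a stability estimate.
Propagation of smallness for analytic functions is classical (see for
instance \cite{Ve}), and the curves we use are those which define John
domains \cite{Ma-Sa}.

The paper is organized as follows. {\em Section 2} contains the
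definitions ({\em Subsection 2.1}) and the statement of the theorem
({\em Subsection 2.2}). In {\em Section 3} we derive the basic
identity, state the auxiliary results and deduce the theorem from them.
The auxiliary results are proved in {\em Section 4}: the geometric ones
in {\em Subsection 4.1} and the dipole estimates in
{\em Subsection 4.2}.

\section{The Main Result}

\subsection{Notations and Definitions}

We write $x=(x',x_n)$ for points of $\R^n$, $n\geq2$. The open balls of
centre $x$ and radius $r$ in $\R^n$ and in $\CC^n$ are $B_r(x)$ and
$\mathbb B_r(x)$. We abbreviate $B_r(0)$ to $B_r$, and $B'_r$ is the
corresponding ball of $\R^{n-1}$. The product
$x\cdot y=\sum_ix_iy_i$ is bilinear also on $\CC^n$. The operators
$\nabla$, $\dive$, $\Delta$ act on the space variables, $\nu$ is an
outer unit normal, and $d_{\mathcal H}$ is the Hausdorff distance.

\bigskip

\noindent\textbf{Boundary Regularity}

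\noindent The next two definitions are those of \cite{DC-Ve}. As in
that paper, norms are normalized by means of a length $\rho_0$: they
are computed in the variables $x/\rho_0$, $t/\rho_0^2$.

\begin{defin}
The boundary of a domain $\Omega\subset\R^n$ is of class $C^{1,1}$ with
constants $\rho_0,E$ if each of its points can be brought to the origin
by a rigid motion in such a way that
$\Omega\cap B_{\rho_0}=\{x\in B_{\rho_0}:x_n>\varphi(x')\}$, with
$\varphi(0)=0$, $\nabla\varphi(0)=0$ and
$\|\varphi\|_{C^{1,1}(B'_{\rho_0})}\leq E\rho_0$.
\end{defin}

\begin{defin}\label{classK}
An open set $Q\subset\R^{n+1}$ is of class $\mathcal K$ with constants
$\rho_0,E$ if each point of $\partial Q$ can be brought to $(0,0)$ by a
rigid motion in space and a translation in time in such a way that,
within $B_{\rho_0}\times(-\rho_0^2,\rho_0^2)$, the set $Q$ is given by
$x_n>\varphi(x',t)$. Here $\varphi(0,0)=0$, $\nabla\varphi(0,0)=0$ and,
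with suprema over $B'_{\rho_0}\times(-\rho_0^2,\rho_0^2)$,
$$\|\nabla\varphi\|_\infty+\rho_0\|D^2_{x'}\varphi\|_\infty
+\rho_0\|\partial_t\varphi\|_\infty
+\rho_0^2\|\nabla\partial_t\varphi\|_\infty\leq E.$$
\end{defin}

\noindent\textbf{Functional Spaces}

\noindent Let $H=H^{3/2,3/4}_{,0}(\partial\Omega\times(0,T))$ and let
$H'$ be its dual. The only property of $H$ that we need is the trace
inequality \cite[Chapter 4, Theorem 2.1]{Li-Ma}: if $f$ is smooth on
$\overline\Omega\times\R$ and vanishes for $t$ outside a compact subset
of $(0,T)$, then its lateral trace belongs to $H$ and
\begin{equation}\label{trace}
\|f\|_H\leq C\Big(\|\partial_tf\|_{L^2(\Omega\times\R)}
+\sum_{|\alpha|\leq2}\|\partial_x^\alpha f\|_{L^2(\Omega\times\R)}\Big).
\end{equation}
Here $C$ depends only on $n$ and on the constants $M,E$ in
\eqref{omega} below.

\bigskip

\noindent\textbf{The Dirichlet--to--Neumann map}

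\noindent For $g\in H$, problem \eqref{pb} has a unique weak solution
$u$. Our inclusions stay away from $\partial\Omega$, so near
$\partial\Omega\times(0,T)$ the function $u$ solves the heat equation
and is of class $H^{2,1}$. The Dirichlet--to--Neumann map
$\Lambda_Q:H\to H'$ is defined by
$$\langle\Lambda_Qg,\phi\rangle=
\int_{\partial\Omega\times(0,T)}\frac{\partial u}{\partial\nu}\,\phi,
\qquad g,\phi\in H.$$

\subsection{Assumptions and Statement of the Main Result}

\noindent\textbf{Assumptions on the domain}

\noindent We fix positive numbers $\rho_0,M,E,T$ and a bounded domain
$\Omega\subset\R^n$ such that
\begin{equation}\label{omega}
|\Omega|\leq M\rho_0^n,\qquad
\partial\Omega\text{ is of class }C^{1,1}\text{ with constants }\rho_0,E.
\end{equation}

\noindent\textbf{A priori information on the inclusion}

\noindent An inclusion is a family $\{D(t)\}_{t\in\R}$ of open sets,
nonempty for $t\in[0,T]$ and not necessarily connected, such that
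\begin{subequations}\label{q}
\begin{gather}
Q=\textstyle\bigcup_{t\in\R}D(t)\times\{t\}
\text{ is of class }\mathcal K\text{ with constants }\rho_0,E,\label{q1}\\
\overline{D(t)}\subset\Omega\text{ and }
\dist(D(t),\partial\Omega)\geq\rho_0\text{ for }t\in[0,T],\label{q2}\\
\Omega\setminus\overline{D(t)}\text{ is connected for }t\in[0,T].\label{q3}
\end{gather}
\end{subequations}

\begin{teo}\label{main}
Assume \eqref{omega} and let $k>0$, $k\neq1$. Let $\{D_1(t)\}$ and
$\{D_2(t)\}$ satisfy \eqref{q}, and let $Q_1,Q_2$ be the corresponding
subsets of $\R^{n+1}$. If $0<\varepsilon<1$ and
\begin{equation}\label{data}
\|\Lambda_{Q_1}-\Lambda_{Q_2}\|_{\mathcal L(H,H')}\leq\varepsilon,
\end{equation}
then, for every $t\in(0,T]$,
\begin{equation}\label{thesis}
d_{\mathcal H}(\overline{D_1(t)},\overline{D_2(t)})\leq
C\max\Big\{1,\frac{\rho_0}{\sqrt t}\Big\}\,\rho_0\,|\log\varepsilon|^{-\eta}.
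\end{equation}
The constant $C$ depends only on $n,M,E,k$, and $\eta\in(0,1]$ depends
only on $n,M,E$.
\end{teo}

\begin{oss}
This is the main theorem of \cite{DC-Ve}, with an explicit form of the
constant $C(t)$ of that paper and with an exponent which does not
depend on $k$.
\end{oss}

\section{Proof of Theorem \ref{main}}

By scaling we take $\rho_0=1$, and we may suppose $E\geq1$. The letters
$C,c$ stand for positive constants which depend only on $n,M,E,k$. Fix
$\tb\in(0,T]$ and put
$$D_j=D_j(\tb),\qquad d=d_{\mathcal H}(\overline{D_1},\overline{D_2}),
\qquad a_j=1+(k-1)\chi_{Q_j},\qquad j=1,2.$$
We may assume that $d>0$ and, exchanging the indices if necessary, that
\begin{equation}\label{x0}
\dist(x_0,D_2)=d\quad\text{for some }x_0\in\overline{D_1}.
\end{equation}
We work in a short time interval lying just before $\tb$. For a number
$\ell$ to be chosen, $0<3\ell\leq\min\{\tb,1\}$, let
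$$t_1=\tb-2\ell,\qquad t_2=\tb-\ell,\qquad I=(t_1,t_2),\qquad
A_j=Q_j\cap(\Omega\times I),$$
and denote by $\|\cdot\|_j$ the norm of $L^2(A_j)$.

We begin with two bilinear forms. Given $\xi\in L^2(A_j;\R^n)$, let
$w\in L^2(I;H^1_0(\Omega))$, with
$\partial_tw\in L^2(I;H^{-1}(\Omega))$, be the unique weak solution
\cite[Chapter 3]{Li-Ma} of
\begin{equation}\label{w}
\partial_tw-\dive(a_j\nabla w)=(k-1)\dive(\chi_{A_j}\xi)
\quad\text{in }\Omega\times I,\qquad w(\cdot,t_1)=0,
\end{equation}
and set
$$S_j(\xi,\xi^*)=\int_{A_j}(\xi+\nabla w)\cdot\xi^*\,dxdt,
\qquad\xi^*\in L^2(A_j;\R^n).$$
Testing \eqref{w} with $w$ gives
$$k\|\nabla w\|_j^2\leq\frac12\int_\Omega w(x,t_2)^2dx
+\int_{\Omega\times I}a_j|\nabla w|^2=(1-k)\int_{A_j}\xi\cdot\nabla w.$$
Hence $\|\nabla w\|_j\leq\frac{|k-1|}{k}\|\xi\|_j$. It also follows
that $\int_{A_j}\xi\cdot\nabla w$ is nonnegative if $k<1$, and is at
least $-(1-\frac1k)\|\xi\|_j^2$ if $k>1$. Therefore
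\begin{equation}\label{forms}
|S_j(\xi,\xi^*)|\leq C\|\xi\|_j\|\xi^*\|_j,\qquad
S_j(\xi,\xi)\geq\min\{1,1/k\}\,\|\xi\|_j^2.
\end{equation}
We extend $S_j$ bilinearly to complex fields, for which the first
inequality remains true.

Next we introduce the dipoles. Let
$\Gamma_0(x,t)=(4\pi t)^{-n/2}\mathrm e^{-x\cdot x/(4t)}$ for $t>0$,
let $\Gamma_0=0$ for $t\leq0$, and put
$$V(x,t)=\int_{-\infty}^t\partial_{x_1}\Gamma_0(x,\sigma)\,d\sigma,
\qquad x\in\CC^n,\quad|\im x|<|\re x|.$$
On $(\R^n\setminus\{0\})\times\R$ the function $V$ is smooth, solves
the heat equation and vanishes for $t\leq0$. For a pole $z$ we set
$$v_z(x,t)=V(x-z,t-t_1),\qquad v_z^*(x,t)=V(x-z,t_2-t),$$
and we define
\begin{equation}\label{U}
\U(z)=S_1(\nabla v_z,\nabla v_z^*)-S_2(\nabla v_z,\nabla v_z^*).
\end{equation}
This formula involves $v_z$ and $v^*_z$ only on $A_1\cup A_2$, so the
pole is free to enter $\Omega$ as long as it keeps away from the
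inclusions.

When $z\in\R^n$ and $\dist(z,\Omega)\geq1$, the value $\U(z)$ is given
by the data. To see this, take $\zeta\in C_0^\infty((\tb-3\ell,\tb))$
with $0\leq\zeta\leq1$, $\zeta=1$ on $I$ and $|\zeta'|\leq C/\ell$. Let
$g,g^*\in H$ be the lateral traces of $\zeta v_z$ and $\zeta v_z^*$.
The solution of \eqref{pb} with $Q=Q_j$ vanishes for $t\leq t_1$. On
$\Omega\times I$ it equals $v_z+w_j$, where $w_j$ solves \eqref{w} with
$\xi=\nabla v_z$, that is,
$$\partial_tw_j-\Delta w_j
=(k-1)\dive\big(\chi_{A_j}(\nabla v_z+\nabla w_j)\big).$$
Multiply by $v_z^*$ and integrate by parts over $\Omega\times I$. Since
$\partial_tv_z^*+\Delta v_z^*=0$, $v_z^*(\cdot,t_2)=0$, and $w_j$
vanishes at $t=t_1$ and on $\partial\Omega\times I$, we find
$$\int_{\partial\Omega\times I}\frac{\partial w_j}{\partial\nu}\,v_z^*
=(k-1)S_j(\nabla v_z,\nabla v_z^*).$$
As $g^*=0$ for $t\geq t_2$, subtraction gives the identity
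\begin{equation}\label{identity}
(k-1)\,\U(z)=\langle(\Lambda_{Q_1}-\Lambda_{Q_2})g,g^*\rangle.
\end{equation}
Each derivative of $\Gamma_0$ is bounded on $\{|x|\geq1\}\times\R$.
Thus, on $\Omega\times(\tb-3\ell,\tb)$, we have
$|\partial_tv_z|\leq C$ and $|\partial_x^\alpha v_z|\leq C\ell$ for
$|\alpha|\leq2$, and likewise for $v_z^*$. By \eqref{trace},
$\|g\|_H+\|g^*\|_H\leq C$. From \eqref{data} and \eqref{identity} we
conclude that
\begin{equation}\label{small}
|\U(z)|\leq C\varepsilon\qquad\text{for }z\in\R^n,\ \dist(z,\Omega)\geq1.
\end{equation}

We now state the auxiliary results. The first lists the consequences of
the regularity assumptions that we shall use.

\begin{lem}\label{apriori}
There are $R\geq1$ and $r_0\in(0,1]$, depending only on $n,M,E$, such
that the following hold for $j=1,2$.

i) $\diam\Omega\leq R$. In particular $d\leq R$.

ii) If $p\in\partial D_j$, the ball $B_{2r_0}(p-2r_0\nu(p))$ is
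contained in $D_j$ and the ball $B_{2r_0}(p+2r_0\nu(p))$ is disjoint
from $D_j$.

iii) If $E|t-\tb|<1$ and $x$ belongs to exactly one of the sets
$D_j(t)$, $D_j$, then $\dist(x,\partial D_j)\leq E|t-\tb|$.
\end{lem}
{\bf Proof.} See Subsection \ref{geo}.\cvd

\medskip

The second provides the curve along which the pole will travel.

\begin{prop}\label{curve}
There are a number $\kappa\in(0,1/16]$, depending only on $n,M,E$, a
point $P\in\partial D_1$ and a $1$-Lipschitz curve
$\gamma:[0,+\infty)\to\R^n$ with $\gamma(0)=P$, such that
\begin{equation}\label{john}
\dist(P,D_2)\geq16\kappa d,\qquad
\dist(\gamma(s),D_1\cup D_2)\geq16\kappa s\quad\text{for all }s\geq0.
\end{equation}
\end{prop}
{\bf Proof.} See Subsection \ref{geo}.\cvd

\medskip

The pole will stop at $\gamma(h)$. From now on $h$ and $\ell$ are
subject to
\begin{equation}\label{hl}
0<h\leq\min\{r_0,\kappa d\},\qquad
h^2\leq\ell\leq\min\{\tb/3,\ \kappa h/E\}.
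\end{equation}

\begin{prop}\label{bounds}
Assume \eqref{hl}. Then \eqref{U} defines a holomorphic function on
$\mathcal O=\bigcup_{s\geq h}\mathbb B_{4\kappa s}(\gamma(s))$, and
\begin{gather}
|\U|\leq C\ell h^{-n}\quad\text{in }\mathcal O,\label{upper}\\
\U(\gamma(h))\geq\ell h^{-n}
\Big(c_1-C_1(h^2/\ell)^{1/4}-C_1(h/d)^n\Big),\label{lower}
\end{gather}
where $C,c_1,C_1>0$ depend only on $n,M,E,k$.
\end{prop}
{\bf Proof.} See Subsection \ref{dip}.\cvd

\medskip

Finally we need a standard form of the three circles theorem.

\begin{lem}\label{three}
Let $y\in\R^n$ and let $f$ be holomorphic in $\mathbb B_{4r}(y)$, with
$|f|\leq1$. Then
$\sup_{B_{2r}(y)}|f|\leq\big(\sup_{B_r(y)}|f|\big)^{1/4}$.
\end{lem}
{\bf Proof.} Let $m=\sup_{B_r(y)}|f|$ and let $e\in\R^n$ be a unit
vector. The function
$\phi(\lambda)=f\big(y+\frac r2(\lambda+\lambda^{-1})e\big)$ is
holomorphic near the annulus $1\leq|\lambda|\leq7$. It is bounded by
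$m$ on the inner circle and by $1$ on the outer one. By Hadamard's
theorem, $|\phi(\lambda)|\leq m^{1-\log|\lambda|/\log7}$. Since
$4^4<7^3$, this is at most $m^{1/4}$ for $\lambda\in[1,4]$, and for
these $\lambda$ the values $\frac12(\lambda+\lambda^{-1})$ cover
$[1,2]$.\cvd

\bigskip

\noindent{\bf Proof of Theorem \ref{main}.} In the first step we carry
the bound \eqref{small} along $\gamma$ to the point $\gamma(h)$. In the
second we choose $h$ and $\ell$ and compare the result with
\eqref{lower}.

\bigskip

\noindent{\bf Step 1.}

\noindent Assume \eqref{hl}. Let $C_2$ be the larger of the constants
in \eqref{small} and \eqref{upper}, and put
$$f=\frac{\U}{C_2\ell h^{-n}},\qquad
m(s)=\sup_{B_{\kappa s}(\gamma(s))}|f|\quad\text{for }s\geq h.$$
Then $|f|\leq1$ in $\mathcal O$. Let $L=R/\kappa$. By \eqref{john},
$|\gamma(L)-P|\geq16R$, so the ball $B_{\kappa L}(\gamma(L))$ is at
distance at least $14R$ from $\Omega$. Since
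$\ell h^{-n}\geq h^{2-n}\geq1$, \eqref{small} gives
$m(L)\leq\varepsilon$.

If $\max\{h,(1-\kappa)s\}\leq s'\leq s$, then
$B_{\kappa s'}(\gamma(s'))\subset B_{2\kappa s}(\gamma(s))$, and Lemma
\ref{three} gives $m(s')\leq m(s)^{1/4}$. One passes from $L$ to $h$ in
at most $1+\kappa^{-1}\log(L/h)$ such steps. Hence
\begin{equation}\label{propag}
|f(\gamma(h))|\leq m(h)\leq
\exp\Big(-\frac14\Big(\frac hL\Big)^{1/\eta}|\log\varepsilon|\Big),
\qquad\eta:=\frac{\kappa}{\log4}.
\end{equation}

\bigskip

\noindent{\bf Step 2.}

\noindent Fix $K\geq1$ with $C_1K^{-1/4}\leq c_1/3$, and then
$\delta>0$ so small that
$$C_1\delta^n\leq c_1/3,\qquad\delta\leq\min\{r_0/R,\kappa\},\qquad
3K\delta^2\leq1,\qquad EKR\delta\leq\kappa.$$
Both numbers depend only on $n,M,E,k$. Choose
$$h=\delta\min\{d,\sqrt{\tb}\},\qquad\ell=Kh^2.$$
Since $d\leq R$, conditions \eqref{hl} hold, and \eqref{lower} gives
$f(\gamma(h))\geq c_1/(3C_2)$. Together with \eqref{propag}, this shows
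that $h^{1/\eta}|\log\varepsilon|\leq C$. Consequently
$$d\leq\max\{1,R/\sqrt{\tb}\}\,\min\{d,\sqrt{\tb}\}
\leq C\max\{1,1/\sqrt{\tb}\}\,|\log\varepsilon|^{-\eta},$$
which is \eqref{thesis}.\cvd

\section{Proof of the Auxiliary Results}

\subsection{Proof of Lemma \ref{apriori} and Proposition \ref{curve}}
\label{geo}

In this subsection all constants depend only on $n,M,E$.

\medskip

\noindent{\bf Proof of Lemma \ref{apriori}.} i) The regularity of
$\partial\Omega$ gives $|\Omega\cap B_1(x)|\geq c$ for $x\in\Omega$.
Being connected, $\Omega$ contains at least $\frac12\diam\Omega$ points
with mutual distances at least $2$. Thus $\diam\Omega\leq2M/c$.

ii) The point $(p,\tb)$ lies on $\partial Q_j$. In the coordinates of
Definition \ref{classK} centred there, $D_j\cap B_1$ is given by
$x_n>\varphi(x',0)$, and $|\varphi(x',0)|\leq C|x'|^2$. The claim
follows for $r_0$ small enough.

iii) For some $t'$ between $t$ and $\tb$ we have
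$(x,t')\in\partial Q_j$. In the coordinates centred at $(x,t')$ we have
$|\varphi(0,\tb-t')|\leq E|t-\tb|<1$, and the point
$(0,\varphi(0,\tb-t'))\in\R^n$ lies on $\partial D_j$.\cvd

\bigskip

\noindent{\bf Proof of Proposition \ref{curve}.} Write
$d_j=\dist(\cdot,D_j)$, and take the point $x_0$ of \eqref{x0} as the
origin, so that $\Omega\subset\overline{B_R}$. We first construct a
curve $\beta:[0,+\infty)\to\R^n$, parametrized by arc length, such that
\begin{equation}\label{beta}
\beta(0)=x_0,\qquad d_2(\beta(s))\geq b\,(d+s)\quad\text{for all }s\geq0,
\end{equation}
with a constant $b\in(0,1]$. Only $D_2$ plays a role in this part.

The open set $G=\R^n\setminus\overline{D_2}$ is connected. This follows
from \eqref{q2} and \eqref{q3}, because each point outside $\Omega$ is
joined to $\partial\Omega$ by a segment lying outside $\Omega$. Let
$F=\{d_2\geq r_0\}$. Suppose that $0<d_2(x)\leq r_0$ and let $p$ be a
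point of $\overline{D_2}$ nearest to $x$, so that $x=p+d_2(x)\nu(p)$.
The exterior ball of Lemma \ref{apriori} shows that $p$ is the only
point of $\overline{D_2}$ nearest to $p+s\nu(p)$, for $0<s\leq r_0$. In
particular $p$ is uniquely determined by $x$, and hence depends
continuously on $x$. Set $\pi(x)=p+r_0(x-p)/|x-p|$ for such $x$, and
$\pi(x)=x$ on $F$. Then $\pi$ maps $G$ continuously onto $F$, so $F$ is
path connected.

Since $|\pi(x_0)|\leq r_0$ and $\partial B_{2R}\subset F$, there is a
path in $F\cap\overline{B_{2R}}$ from $\pi(x_0)$ to a point
$\overline x\in\partial B_{2R}$. In a grid of closed cubes of diameter
$r_0/2$, consider the cubes which meet this path. There are at most $C$
of them, their union is connected, and $d_2\geq r_0/2$ on it. This
union therefore contains a polygonal line from $\pi(x_0)$ to
$\overline x$ which uses at most one segment from each cube, and so has
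length at most $C$.

Let $\beta$ run through the segment from $x_0$ to $\pi(x_0)$, then this
polygonal line, and then the ray $\{\lambda\overline x:\lambda\geq1\}$,
which it enters at a parameter $s_1\leq C$. On the three pieces we
have, respectively,
$$d_2(\beta(s))=d+s,\qquad d_2(\beta(s))\geq r_0/2,\qquad
d_2(\beta(s))\geq R+s-s_1.$$
As $d\leq R$, this proves \eqref{beta}.

We now bring in $D_1$. The inequality
$d_1(\beta(s))\leq\frac b2(d+s)$ holds at $s=0$, since
$x_0\in\overline{D_1}$. It fails for all large $s$, since
$d_1\geq d_2-R$. Let $s_0$ be the largest $s$ for which it holds, and
put $y=\beta(s_0)$ and $r=\frac b2(d+s_0)$. Then
$$d_1(y)=r,\qquad d_2(y)\geq2r.$$
Choose $P\in\partial D_1$ with $|P-y|=r$. Let $\gamma$ be the segment
from $P$ to $y$ followed by $\beta|_{[s_0,+\infty)}$, parametrized by
arc length. For $0\leq s\leq r$ we have $d_1(\gamma(s))=s$ and
$d_2(\gamma(s))\geq r\geq s$. In particular
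$d_2(P)\geq r\geq\frac b2d$. For $s=r+\sigma$ with $\sigma>0$, the
choice of $s_0$ and \eqref{beta} give
$$d_j(\gamma(s))\geq\frac b2(d+s_0+\sigma)=r+\frac b2\sigma\geq\frac b2s,
\qquad j=1,2.$$
Thus \eqref{john} holds with $\kappa=b/32$.\cvd

\subsection{Proof of Proposition \ref{bounds}}\label{dip}

We start with pointwise estimates for the dipole. Let $x,y\in\R^n$,
with $x\neq0$ and $|y|\leq|x|/2$. For $\sigma>0$ we have
$|\Gamma_0(x+iy,\sigma)|\leq
(4\pi\sigma)^{-n/2}\mathrm e^{-3|x|^2/(16\sigma)}$, and differentiating
the Gaussian twice we get
\begin{equation}\label{gauss}
|\nabla\partial_{x_1}\Gamma_0(x+iy,\sigma)|
\leq\frac C\sigma\Big(1+\frac{|x|^2}\sigma\Big)|\Gamma_0(x+iy,\sigma)|
\leq C(|x|^2+\sigma)^{-\frac n2-1}.
\end{equation}
Let $N(x)=\int_0^\infty\nabla\partial_{x_1}\Gamma_0(x,\sigma)\,d\sigma$
be the static field. Integrating \eqref{gauss} over $(0,t)$ and over
$(t,+\infty)$ we obtain, for $t>0$,
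\begin{gather}
|\nabla V(x+iy,t)|\leq C|x|^{-n},\label{V1}\\
|\nabla V(x,t)-N(x)|^2\leq C(|x|^2+t)^{-n}\leq C|x|^{1-2n}t^{-1/2}.\label{V2}
\end{gather}
The field $N$ is explicit. The substitution $\sigma=|x|^2\tau$ gives
$$\int_0^\infty\partial_{x_1}\Gamma_0(x,\sigma)\,d\sigma
=-\frac{x_1}2\int_0^\infty\Gamma_0(x,\sigma)\,\frac{d\sigma}\sigma
=-\alpha_n\frac{x_1}{|x|^n},$$
with $\alpha_n>0$ depending only on $n$. Taking the gradient, we find
that $|N(x)|^2=\alpha_n^2|x|^{-2n}\big(1+n(n-2)x_1^2/|x|^2\big)$, and so
\begin{equation}\label{N}
c|x|^{-n}\leq|N(x)|\leq C|x|^{-n}.
\end{equation}

By \eqref{hl}, $E|t-\tb|\leq2E\ell\leq2\kappa h<1$ for $t\in I$. Hence
Lemma \ref{apriori} iii) shows that
\begin{equation}\label{move}
\text{for $t\in I$, the sets $D_j(t)$ and $D_j$ coincide in }
\{\dist(\cdot,\partial D_j)>2\kappa h\}.
\end{equation}
In what follows we write $\mu=\ell h^{-n}$.

\bigskip

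\noindent{\bf Proof of the holomorphy and of \eqref{upper}.} Let
$s\geq h$, $z\in\mathbb B_{4\kappa s}(\gamma(s))$ and $(x,t)\in A_j$.
By \eqref{john} and \eqref{move},
\begin{equation}\label{far}
|x-\re z|\geq16\kappa s-2\kappa h-4\kappa s\geq10\kappa s
\geq\max\{2|\im z|,\kappa h\}.
\end{equation}
So \eqref{gauss} applies at $x-z$. The integrand
$\nabla\partial_{x_1}\Gamma_0(x-z,\sigma)$ which defines $\nabla v_z$
and $\nabla v_z^*$ is thus holomorphic in $z\in\mathcal O$ and bounded
by $Ch^{-n-2}$, uniformly in $z$, $x$ and $\sigma$. By Cauchy's
formula, $z\mapsto\nabla v_z$ and $z\mapsto\nabla v_z^*$ are
holomorphic maps from $\mathcal O$ to $L^2(A_j;\CC^n)$. Moreover, by
\eqref{V1} and \eqref{far},
\begin{equation}\label{L2}
\|\nabla v_z\|_j^2+\|\nabla v_z^*\|_j^2
\leq C\ell\int_{|x|\geq\kappa h}|x|^{-2n}dx\leq C\mu.
\end{equation}
Since $S_1$ and $S_2$ are bounded bilinear forms, $\U$ is holomorphic
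in $\mathcal O$ and satisfies \eqref{upper}.\cvd

\bigskip

\noindent{\bf Proof of \eqref{lower}.} Let $z=\gamma(h)$, so that
$|z-P|\leq h$, and consider the real fields
$$\xi=\nabla v_z,\qquad\xi^*=\nabla v_z^*,\qquad\xi_0(x,t)=N(x-z).$$
By Lemma \ref{apriori} ii), $B_{2h}(P-2h\nu(P))\subset D_1$. By
\eqref{move}, $A_1$ then contains the cylinder
$B_h(P-2h\nu(P))\times I$, on which $|x-z|\leq4h$. On the whole of
$A_1$ we have $|x-z|\geq\kappa h$, by \eqref{far}. Thus \eqref{N} gives
\begin{equation}\label{static}
c\mu\leq\|\xi_0\|_1^2\leq C\mu.
\end{equation}
As $t$ runs over $I$, both $t-t_1$ and $t_2-t$ run over $(0,\ell)$.
Hence, by \eqref{V2} and because $n\geq2$,
\begin{multline}\label{error}
\|\xi-\xi_0\|_1^2+\|\xi^*-\xi_0\|_1^2
\leq C\int_{|x|\geq\kappa h}|x|^{1-2n}dx\int_0^\ell\frac{dt}{\sqrt t}\\
\leq Ch^{1-n}\sqrt\ell=C\mu\,(h^2/\ell)^{1/2}.
\end{multline}
From \eqref{forms}, \eqref{L2}, \eqref{static} and \eqref{error} we get
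\begin{equation}\label{S1}
\begin{split}
S_1(\xi,\xi^*)&=S_1(\xi_0,\xi_0)+S_1(\xi-\xi_0,\xi^*)
+S_1(\xi_0,\xi^*-\xi_0)\\
&\geq c\mu-C\mu\,(h^2/\ell)^{1/4}.
\end{split}
\end{equation}
It remains to bound $S_2$. For $(x,t)\in A_2$, \eqref{john},
\eqref{move} and $h\leq\kappa d$ give
$|x-z|\geq16\kappa d-h-2\kappa h\geq\kappa d$. By \eqref{forms} and
\eqref{V1},
\begin{equation}\label{S2}
|S_2(\xi,\xi^*)|\leq C\ell\int_{|x|\geq\kappa d}|x|^{-2n}dx
\leq C\mu\,(h/d)^n.
\end{equation}
Since $\U(z)=S_1(\xi,\xi^*)-S_2(\xi,\xi^*)$, inequalities \eqref{S1}
and \eqref{S2} prove \eqref{lower}.\cvd

\end{document}
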